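\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\F{\mathcal{F}}

\title{Locally injective maps between flip graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which surfaces $S$, orientable or not, have the property that every locally injective simplicial map $\F(S)\to\F(S')$ between flip graphs is induced by an embedding $S\to S'$. All but eleven do, and each of the eleven admits an injective map that is not induced by an embedding. This strengthens a theorem of Aramayona--Koberda--Parlier and decides the cases they left open. We also prove their conjecture that the trivalent tree embeds in the flip graph of every closed orientable surface of genus at least two with one marked point.
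\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{surface} $S$ is compact and connected, but not necessarily orientable. It carries a finite non-empty set of marked points, which meets every boundary component and is respected by all homeomorphisms. Let $p$ be the number of interior marked points, or \emph{punctures}, and $q$ the number of marked points on the boundary. We assume that
$$t(S)=2p+q-2\chi(S)$$
is positive; this discards only five degenerate surfaces.

An \emph{arc} is an isotopy class of simple paths that join marked points, are otherwise disjoint from the marked points and from $\partial S$, and are isotopic neither to a point nor to a boundary segment. A \emph{multiarc} is a set of arcs with pairwise disjoint interiors, and a \emph{triangulation} is a maximal multiarc. A triangulation has $d(S)=(3t(S)-q)/2$ arcs and cuts $S$ into $t(S)$ triangles. The \emph{flip graph} $\F(S)$ has the triangulations as vertices, with an edge between two of them when they differ in a single arc.

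Cutting a surface $S'$ along a multiarc $A$ produces surfaces that we call \emph{pieces}. An \emph{embedding} $h:S\to S'$ is a homeomorphism from $S$ onto a piece. Enlarge $A$ so that all the other pieces are triangles. Then $v\mapsto h(v)\cup A$ is an injective simplicial map $\F(S)\to\F(S')$, and such a map is said to be \emph{induced by an embedding}. If $d(S)=d(S')$, then $A$ is empty and $h$ is a homeomorphism.

Aramayona--Koberda--Parlier \cite{AKP}, extending work of Korkmaz--Papadopoulos \cite{KP} on automorphisms, proved that every injective simplicial map $\F(S)\to\F(S')$ is induced by an embedding, provided that $S$ and $S'$ are orientable and that $S$ embeds neither in a sphere with at most four marked points nor in a torus with at most two. They left open for which of the excluded surfaces the conclusion holds.

We answer this question. At the same time we drop orientability, and we ask only that the map be \emph{locally injective}, that is, injective on each set consisting of a vertex and its neighbors. Write $D^p_q$ and $M^p_q$ for the disk and the M\"obius band with $p$ punctures and $q$ marked points on the boundary. Write $C_{q,q'}$ for the unpunctured cylinder with $q$ and $q'$ marked points on its two boundary components. We call the following eleven surfaces \emph{exceptional}:
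\begin{itemize}
\item the orientable surfaces $D^1_1$, $D^1_2$, $D^1_3$, $D^2_1$, $C_{1,1}$, the sphere with three marked points, and the torus with one;
\item the non-orientable surfaces $M^0_1$, $M^0_2$, the projective plane with two marked points, and the Klein bottle with one.
\end{itemize}
Our main result is:

\begin{theorem}\label{main}
Let $S$ be a non-exceptional surface and let $S'$ be any surface. Then every locally injective simplicial map $\F(S)\to\F(S')$ is induced by an embedding $S\to S'$.
\end{theorem}

For instance, the theorem applies to the sphere with four marked points and to the torus with two, which are excluded in both \cite{KP} and \cite{AKP}. The list of exceptions cannot be shortened, even for injective maps and orientable targets:

\begin{theorem}\label{sharp}
For every exceptional $S$ there are an orientable surface $S'$ and an injective simplicial map $\F(S)\to\F(S')$ that is not induced by an embedding. Moreover:
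\begin{enumerate}
\item If $S$ is exceptional and is neither $D^1_3$ nor $D^2_1$, then $\F(S)$ is a tree.
\item If $S$ is $D^1_3$ or $D^2_1$, then every locally injective simplicial map $\F(S)\to\F(S')$ either is induced by an embedding, or is an injection $\F(S)\to\F(\Sigma)$ followed by a map induced by an embedding $\Sigma\to S'$. Here $\Sigma$ is the hexagon, $C_{1,2}$ or $M^0_3$ if $S=D^1_3$, and $\Sigma$ is $C_{2,2}$ or $M^1_1$ if $S=D^2_1$. All five possibilities occur.
\end{enumerate}
\end{theorem}

The largest of the trees in (1) is the flip graph of the torus with one marked point, which is the trivalent tree. It is conjectured in \cite{AKP} that this tree embeds in the flip graph of any surface of genus at least two with one marked point. We take these surfaces, like the torus, to be closed, and prove the conjecture:

\begin{theorem}\label{tree}
Let $S'$ be a closed orientable surface of genus $g\ge2$ with one marked point. Then there is an injective simplicial map from the trivalent tree to $\F(S')$.
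\end{theorem}

Such a map is not induced by an embedding of the torus, since a closed surface is a piece only of itself. We do not determine which surfaces with boundary, or with more marked points, have a trivalent tree in their flip graph.

Shinkle \cite{Shi} strengthened the theorem of \cite{AKP} in another direction. Under the same hypotheses on $S$ and $S'$, she found a finite subgraph of $\F(S)$, depending on both surfaces, all of whose injective simplicial maps to $\F(S')$ are induced by embeddings; see also \cite{SS}. Our proof gives this for all non-exceptional surfaces, with a subgraph that does not depend on the target:

\begin{corollary}\label{finite}
If $S$ is non-exceptional, there is a finite subgraph $X\subset\F(S)$ such that, for every $S'$, every locally injective simplicial map $X\to\F(S')$ is the restriction of a unique map $\F(S)\to\F(S')$ induced by an embedding.
\end{corollary}

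We now outline the proof of Theorem \ref{main}. Call a triangulation \emph{regular} if none of its triangles has two sides glued to each other. The first step is a uniqueness statement:

\begin{theorem}\label{unique}
Suppose $t(S)\ge3$, and let $u$ be a regular triangulation of $S$. Two locally injective simplicial maps $\F(S)\to\F(S')$ that agree on $u$ and on its neighbors are equal.
\end{theorem}

It thus suffices to find an embedding that gives the right map near one vertex. We do this first for the simplest surfaces:

\begin{theorem}\label{polygon}
Let $S\ne D^1_3$ be a polygon with at least five sides, or the result of gluing two sides of such a polygon. Then every locally injective simplicial map $\F(S)\to\F(S')$ is induced by an embedding.
\end{theorem}

A general surface is a polygon with several pairs of sides glued. Theorem \ref{polygon} embeds the polygon in $S'$, and then shows, one pair at a time, that this embedding respects the gluings. In contrast to \cite{KP} and \cite{AKP}, we use no rigidity theorem for arc graphs.

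\begin{remark}
Propagating information across cycles of length four and five is the method of \cite{AKP} and \cite{Shi}, and of Aramayona's theorem on locally injective maps between pants graphs \cite{Ara}. Recovering a surface from the adjacencies among the arcs of a triangulation has a counterpart for cluster algebras \cite{Gu,BY}. In that setting $D^1_3$ has the same type as the hexagon, and $D^2_1$ the same type as $C_{2,2}$ \cite{FST}, which accounts for two of the five maps in Theorem \ref{sharp}. The flip sequences in the proof of Theorem \ref{tree} are Mosher's combing sequences \cite{Mos}; what we prove is that they never meet again after separating.
\end{remark}

\section{Short cycles in $\F(S)$}

This section collects the local features of a triangulation that a locally injective map must preserve. We use the standard fact that the flip graph of every surface is connected \cite{Hat}; see \cite{DP} for background on triangulations of non-orientable surfaces.

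\subsection{Flips and faces}
A triangle is \emph{folded} if two of its sides are glued to each other, in either direction. An arc $a$ of a triangulation $u$ is \emph{flippable} if it borders two distinct triangles. Replacing $a$ by the other diagonal of the quadrilateral that they form, which crosses $a$, gives a neighbor $u^a$ of $u$. Every neighbor arises in this way. The \emph{star} of $u$ is the union of the edges at $u$. The \emph{dual graph} of $u$ has a vertex for each triangle and an edge for each arc.

\begin{lemma}\label{regular}
If $t(S)\ge2$, then $S$ has a regular triangulation.
\end{lemma}

\begin{proof}
The third side of a folded triangle is a flippable arc. Flipping it puts the two glued sides in different triangles and creates no new folded triangle. Now repeat.
\end{proof}

For $X\subset u$, let $\F(u,X)$ be the subgraph spanned by the triangulations containing $u\setminus X$. We call it a \emph{face} of dimension $|X|$. It is the product of the flip graphs of the pieces obtained by cutting along $u\setminus X$. If exactly one of these pieces is not a triangle, we say that $X$ \emph{spans} that piece.

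\subsection{Squares and pentagons}
For distinct flippable arcs $a,b\in u$, let $m_u(a,b)\in\{0,1,2\}$ be the number of triangles of $u$ having both as sides. The face $\F(u,\{a,b\})$ is a $4$-cycle, or \emph{square}, if $m_u(a,b)=0$. It is a $5$-cycle, or \emph{pentagon}, if $m_u(a,b)=1$. If $m_u(a,b)=2$, then $a$ and $b$ span $D^1_2$, $M^0_2$ or $C_{1,1}$, and the face is respectively a path with three vertices, a path with four vertices, or a line.

For orientable surfaces the next lemma is in \cite{KP} and \cite{Shi}.

\begin{lemma}\label{cycles}
The edges from $u$ to $u^a$ and to $u^b$ lie on a cycle of length at most five if and only if $m_u(a,b)\le1$. In that case the cycle is $\F(u,\{a,b\})$.
\end{lemma}

\begin{proof}
Given such a cycle, let $X$ be the set of arcs of $u$ that are missing from at least one of its vertices. Going around the cycle, each arc of $X$ is removed by one flip and restored by another. No flip both removes and restores an arc of $u$, because the two arcs exchanged in a flip cross. Hence $2|X|\le5$. So $X=\{a,b\}$, and the cycle lies in $\F(u,\{a,b\})$. The list above gives the result.
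\end{proof}

From now on, $\phi:\F(S)\to\F(S')$ is a locally injective simplicial map. For a flippable arc $a\in u$, let $\phi_u(a)$ be the arc of $\phi(u)$ whose flip gives $\phi(u^a)$. The map $\phi_u$ is injective.

\begin{lemma}\label{transport}
If $m_u(a,b)\le1$, then $b$ is flippable in $u^a$, and
$$m_{\phi(u)}(\phi_u(a),\phi_u(b))=m_u(a,b),\qquad \phi_{u^a}(b)=\phi_u(b).$$
\end{lemma}

\begin{proof}
Two vertices of a square or pentagon are at most two steps apart along it, so $\phi$ is injective on $\F(u,\{a,b\})$. By Lemma \ref{cycles}, the image is the face $\F(\phi(u),\{\phi_u(a),\phi_u(b)\})$. Comparing lengths gives the first equality. In the first cycle, the edge at $u^a$ that does not lead to $u$ flips $b$. In the second, the edge at $\phi(u^a)$ that does not lead to $\phi(u)$ flips $\phi_u(b)$.
\end{proof}

\subsection{Fans and zigzags}
Let $a,b,c\in u$ be distinct flippable arcs with $m_u(a,b)=m_u(b,c)=1$. Each of $a$ and $c$ occurs exactly once as a side of the quadrilateral with diagonal $b$. If these two sides are in different triangles, we call $(a,b,c)$ a \emph{chain}. A chain is a \emph{fan} if the two sides meet at an end of $b$, and a \emph{zigzag} if they are opposite. Flipping $b$ changes only the two triangles of the quadrilateral, so
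\begin{equation}\label{change}
m_{u^b}(a,c)-m_u(a,c)=
\begin{cases}
1&\text{if $(a,b,c)$ is a fan,}\\
0&\text{if $(a,b,c)$ is a zigzag,}\\
-1&\text{if $a,b,c$ are the sides of one triangle.}
\end{cases}
\end{equation}

\begin{lemma}\label{chains}
Let $(a,b,c)$ be a chain. Suppose that $m_u(a,c)=0$, or that $m_u(a,c)=1$ and the chain is a zigzag. Then $\phi_u$ maps it to a chain of the same kind.
\end{lemma}

\begin{proof}
By \eqref{change}, both $m_u(a,c)$ and $m_{u^b}(a,c)$ are at most $1$. By Lemma \ref{transport}, the maps $\phi_u$ and $\phi_{u^b}$ agree on $a$ and $c$ and preserve these two numbers, and $\phi_u$ preserves $m_u(a,b)$ and $m_u(b,c)$. Now apply \eqref{change} in $S'$.
\end{proof}

\section{Proof of Theorem \ref{unique}}

Call a subgraph $E\subset\F(S)$ \emph{saturated} if it contains every square or pentagon of which it contains two consecutive edges. By Lemma \ref{cycles}, the subgraph on which two locally injective maps agree is saturated. So Theorem \ref{unique} follows from:

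\begin{proposition}\label{saturated}
Suppose $t(S)\ge3$. If $E\subset\F(S)$ is saturated and contains the star of a regular triangulation $u$, then $E=\F(S)$.
\end{proposition}

We say that a vertex is \emph{full} if its star lies in $E$. The main point is the following special case.

\begin{lemma}\label{three}
Proposition \ref{saturated} holds when $t(S)=d(S)=3$.
\end{lemma}

\begin{proof}
The dual graph of a triangulation has exactly one cycle. Call its length the \emph{type} of the triangulation, so that the regular triangulations are those of types $2$ and $3$. In type $3$, all three pairs of arcs have $m=1$. In type $2$, one pair has $m=2$ and the other two have $m=1$. In type $1$, there are two flippable arcs, and they have $m=1$. Thus every edge of $\F(S)$ lies in a pentagon, and the star of a vertex of type $1$ lies in a single pentagon.

If an edge has an endpoint of type $3$, both $2$-dimensional faces containing it are pentagons, and together they contain the stars of both endpoints. So if one endpoint of such an edge is full, so is the other.

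A pentagon of $\F(S)$ consists of the triangulations containing an arc that cuts $S$ into a five-sided polygon. Listing the five triangulations of this polygon in cyclic order, we find the types $(3,2,1,1,2)$ if the two copies of the arc are adjacent sides, and $(3,3,3,2,2)$ if they are not. In both cases, the regular vertices of the pentagon are connected by edges having an endpoint of type $3$. Therefore, if a pentagon contains a full regular vertex, then it lies in $E$ and all its vertices are full.

Now follow any path starting at $u$. By induction, each of its edges lies in a pentagon whose vertices are all full: at a regular vertex take any pentagon containing the next edge, and at a vertex of type $1$ keep the previous pentagon. Since $\F(S)$ is connected, $E=\F(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{saturated}]
Call a vertex \emph{good} if $E$ contains every face of dimension at most two through it.

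We first check that $u$ is good. Its star lies in $E$, and hence so do the squares and pentagons through it. Suppose $m_u(a,b)=2$. Since $t(S)\ge3$, some arc $c$ joins one of the two triangles on $a$ to a third triangle. Then $\{a,b,c\}$ spans a piece with $t=d=3$, and $\F(u,\{a,b,c\})\subset E$ by Lemma \ref{three}.

\begin{claim}
If $w$ is good, then $E$ contains every $3$-dimensional face $G$ through $w$.
\end{claim}

If two or more of the corresponding pieces are not triangles, then $G=G_1\times G_2$, where $G_1$ and $G_2$ are faces of dimension at most two through $w$. Both lie in $E$, and completing squares along paths in the two factors gives $G\subset E$.

Otherwise $G=\F(\Sigma)$ for a piece $\Sigma$ with $d(\Sigma)=3$, so that $2\le t(\Sigma)\le4$. If $t(\Sigma)=2$, then $\Sigma$ is closed and hence equal to $S$, which is excluded. If $t(\Sigma)=4$, then $\Sigma$ is a hexagon. Any two consecutive edges of $G$ then lie in a square or pentagon, so $G\subset E$ by connectivity. Suppose finally that $t(\Sigma)=3$. Either $w$ is regular as a triangulation of $\Sigma$, or flipping the third side of its folded triangle gives a regular neighbor. The star in $G$ of this regular vertex lies in $2$-dimensional faces through $w$, and so in $E$. Lemma \ref{three} now proves the claim.

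If $v$ is a neighbor of $w$, every face of dimension at most two through $v$ lies in a face of dimension at most three through $w$. So the neighbors of a good vertex are good. By connectivity all vertices are good, and $E=\F(S)$.
\end{proof}

\section{Proof of Theorem \ref{polygon}}

\subsection{Strips and rings}
A triangulation with at least three triangles is a \emph{strip} if its dual graph is a path, and a \emph{ring} if its dual graph is a cycle. Both are regular. We list the arcs $b_1,\dots,b_n$ in their linear or cyclic order, so that any three consecutive arcs form a chain.

Given two sides of a polygon, a maximal multiarc of diagonals separating one from the other is a strip with these sides in its two end triangles. Gluing the sides makes it a ring. So each surface $S$ in Theorem \ref{polygon} has a triangulation $u$ that is a strip or a ring. Write $b_i'=\phi_u(b_i)$.

\begin{lemma}\label{recognize}
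Suppose that $b'_1,\dots,b'_n$ span a piece $\Sigma$ of $S'$, in which they form a strip (if $u$ is a strip) or a ring (if $u$ is a ring) in this order. Suppose also that corresponding chains are of the same kind. Then $\phi$ is induced by an embedding.
\end{lemma}

\begin{proof}
Map the triangle with sides $b_i,b_{i+1}$ to the triangle with sides $b_i',b_{i+1}'$, matching these sides. Two adjacent maps can be made to agree along $b_i$, since the chains centered at $b_i$ and $b_i'$ are of the same kind. In the case of a strip, extend over the two end triangles. We obtain a homeomorphism $S\to\Sigma$ taking each $b_i$ to $b_i'$. The map that it induces agrees with $\phi$ on the star of $u$, and so equals $\phi$ by Theorem \ref{unique}.
\end{proof}

Suppose first that $u$ is a strip, or a ring with at least four triangles. By Lemma \ref{transport}, the arcs $b_i'$ and $b_j'$ share exactly one triangle if $i$ and $j$ are consecutive, and none otherwise. Since no three indices are pairwise consecutive, the triangle shared by $b_i'$ and $b_{i+1}'$ has no other $b'_j$ as a side. In the case of a strip, the second triangle on $b_1'$ has no other $b_j'$ as a side either, and likewise for $b_n'$. So the arcs $b_i'$ form a strip or a ring, as required. Lemma \ref{chains} shows that the kinds of the chains are preserved, and Lemma \ref{recognize} applies.

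\subsection{Rings with three triangles}\label{shortrings}
For a ring with three triangles, let $k$ be the number of its arcs that are centers of zigzags. The surface is $D^1_3$ if $k=0$, is $C_{1,2}$ if $k=2$, and is $M^0_3$ if $k$ is odd.

Suppose we flip the center $b$ of a zigzag. By \eqref{change} the result is again a ring, and the new arc is the center of a zigzag. The chains centered at the other two arcs change kind, because the new arc meets each of these arcs at the end opposite to the one where $b$ did. So the flip preserves $k=2$ and exchanges $k=1$ with $k=3$. Since $S\ne D^1_3$, we may assume that $k(u)\in\{2,3\}$.

By Lemma \ref{transport}, any two of $b_1',b_2',b_3'$ share exactly one triangle. By Lemma \ref{chains}, zigzags are mapped to zigzags. In particular the three arcs do not bound a triangle, so they form a ring with $k'\ge k(u)$ zigzags.

Suppose that $k(u)=2$ and $k'=3$. Flipping the center of a zigzag of $u$ gives a ring with two zigzags whose image has only one, which contradicts Lemma \ref{chains}. Hence $k'=k(u)$, all chains keep their kind, and Lemma \ref{recognize} completes the proof of Theorem \ref{polygon}. \qed

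\section{Proof of Theorem \ref{main}}

The formula for $t(S)$ shows that the surfaces with $t(S)\le2$ are the triangle, the quadrilateral, and the nine exceptional surfaces other than $D^1_3$ and $D^2_1$. The flip graphs of the triangle and the quadrilateral are a vertex and an edge, and for them the theorem is immediate. So assume that $S$ is non-exceptional and $t(S)\ge3$.

If a multiarc $A$ cuts $S$ into a single polygon $P$, then $P$ has $t(S)+2\ge5$ sides. For $a\in A$, let $P_a$ be the surface obtained by cutting only along $A\setminus\{a\}$. It is $P$ with one pair of sides glued.

\begin{lemma}\label{cut}
There are a regular triangulation $u$ of $S$ and a subset $A\subset u$ that cuts $S$ into a single polygon, such that no $P_a$ is homeomorphic to $D^1_3$.
\end{lemma}

\begin{proof}
Take $u$ from Lemma \ref{regular}, and let $A$ be the complement of a spanning tree in its dual graph. This works if $t(S)\ge4$, since $t(P_a)=t(S)$. It also works if $t(S)=3$ and $d(S)\le3$, since then $A$ is empty or $P_a=S$.

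The remaining non-exceptional surfaces have $t=3$ and $d=4$. They are $M^1_1$ and the unpunctured one-holed torus and one-holed Klein bottle, each with one marked point. They are obtained from a five-sided polygon by the gluing words $ababc$, $aba^{-1}b^{-1}c$ and $aba^{-1}bc$, respectively. Take $A=\{a,b\}$. No two adjacent sides are glued, so every triangulation containing $A$ is regular, and neither $P_a$ nor $P_b$ is a disk.
\end{proof}

Fix such $u$ and $A$, and regard $\F(P)$ and $\F(P_a)$ as faces of $\F(S)$. By Theorem \ref{polygon}, there are an embedding $h:P\to S'$ and a multiarc $A'$ such that $\phi(v)=h(v)\cup A'$ on $\F(P)$.

These data are determined by $\phi|_{\F(P)}$, up to isotopy. Indeed, $A'$ is the set of arcs common to all the image triangulations. The image of a diagonal is read off from any flip that removes it, and no non-trivial symmetry of a polygon with at least five sides fixes every diagonal.

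Let $a\in A$. By Theorem \ref{polygon} again, $\phi|_{\F(P_a)}$ is induced by an embedding $h_a$. Cutting along $a$ and $h_a(a)$ turns $h_a$ into an embedding of $P$ that induces $\phi|_{\F(P)}$, and which is therefore isotopic to $h$. Thus $h$ sends the two copies of $a$ to the two copies of the arc $h_a(a)\in A'$, compatibly with the gluings.

As this holds for all $a\in A$, the map $h$ descends to a homeomorphism from $S$ onto a piece of $S'$ cut along $A'\setminus\{h_a(a):a\in A\}$. The induced map $\psi:\F(S)\to\F(S')$ agrees with $\phi$ on $\F(P)$ and on every $\F(P_a)$. These faces cover the star of $u$, so $\phi=\psi$ by Theorem \ref{unique}. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{finite}]
If $t(S)\le2$, take $X=\F(S)$. Otherwise let $X_0$ be the star of $u$. Let $X_{j+1}$ be the union of $X_j$ with all squares and pentagons that have two consecutive edges in $X_j$. These graphs are finite, and they exhaust $\F(S)$ by Proposition \ref{saturated}.

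The construction of $\psi$, together with the proof that $\psi=\phi$ on $X_0$, uses $\phi$ only in two ways. First, it uses the finitely many squares and pentagons needed to check the hypotheses of Lemma \ref{recognize} for $P$ and for each $P_a$. Second, it uses that $\phi$ agrees with the maps induced by $h$ and $h_a$ on the finite graph $\F(P)$ and on the edge from $u$ to $u^a$. By Proposition \ref{saturated} for $P$ and $P_a$, this agreement is obtained by completing finitely many squares and pentagons.

None of these cycles depends on $\phi$ or on $S'$. Choose $j$ so that $X=X_j$ contains them all. Then each locally injective map $X\to\F(S')$ agrees on $X_0$ with a map $\psi$ induced by an embedding. It agrees with $\psi$ on $X_1,\dots,X_j$ by Lemma \ref{cycles} and induction, and $\psi$ is unique by Theorem \ref{unique}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\subsection{The nine trees}
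The flip graphs of $D^1_1$ and $M^0_1$ are single vertices, and those of $D^1_2$, $M^0_2$ and $C_{1,1}$ were listed in Section 2.

The other four surfaces are closed and have $t=2$. A non-regular triangulation of one of them has two folded triangles, and is a vertex of valence one. A regular triangulation is obtained from two copies of a triangle by gluing each side to its copy, either directly or with a reversal. If there are $k=0,1,2,3$ reversals, the surface is respectively the sphere, the projective plane, the Klein bottle, or the torus. Flipping a reversed side gives a regular triangulation, and flipping any other side does not.

So the regular triangulations span a connected graph of constant valence $k$, and $\F(S)$ is obtained from it by attaching leaves. For $k=0$ and $k=1$ this graph is a vertex and an edge. For $k=2$ it is a line, since the two reversed sides span $C_{1,1}$. For $k=3$ it is the trivalent tree dual to the Farey tessellation. This proves part (1).

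All nine trees have valence at most three, so they embed in $\F(T)$, where $T$ is the torus with one marked point. The only pieces of $T$ are $T$, $C_{1,1}$, the quadrilateral and the triangle. So for seven of the nine surfaces, no map to $\F(T)$ is induced by an embedding. For $S=T$ and $S=C_{1,1}$ there are uncountably many injective simplicial maps $\F(S)\to\F(T)$, and only countably many are induced by embeddings.

\subsection{The surface $D^1_3$}
Let $z$ be the triangulation with three arcs at the puncture. In the notation of Lemma \ref{three}, each of the three pentagons through $z$ has types $(3,2,1,1,2)$. Their union therefore contains the star of each of its vertices, and so is all of $\F(D^1_3)$.

Now take any triangulation $w$ of $S'$, and three flippable arcs of $w$ such that any two share exactly one triangle. The three corresponding pentagons through $w$ are faces, and meet pairwise in one edge. So their union is a copy of $\F(D^1_3)$. Each bijection from the arcs of $z$ to the three chosen arcs thus gives an injective simplicial map $\F(D^1_3)\to\F(S')$. By Lemma \ref{transport} and Theorem \ref{unique}, every locally injective map is of this form.

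The three arcs either bound a triangle, in which case they span a hexagon, or form a ring, in which case they span $D^1_3$, $C_{1,2}$ or $M^0_3$ by Subsection \ref{shortrings}. All four cases occur. If the piece is $D^1_3$, the map is induced by an embedding, by Lemma \ref{recognize}. Otherwise it is not, since the piece is recovered by cutting along the arcs common to all the image triangulations.

\subsection{The surface $D^2_1$}
Let $C=C_{1,2}$. Denote by $f$ the boundary segment that forms one boundary component, and by $s,s'$ the two segments of the other. The arcs joining the two components can be labeled $r_n$, $n\in\mathbb Z$, so that $r_n$ and $r_{n'}$ have disjoint interiors exactly when $|n-n'|\le2$. The rings of $C$ are
$$U_n=\{r_{n-1},r_n,r_{n+1}\}.$$
One triangle of $U_n$ has sides $r_{n-1},r_{n+1},f$. The other two have the pairs of sides $r_{n-1},r_n$ and $r_n,r_{n+1}$, and their third sides are $s$ and $s'$ in some order. Every other triangulation of $C$ has a triangle with both $s$ and $s'$ as sides.

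We build three surfaces $\Sigma$ from $C$, each with one new arc $e$. Gluing $s$ to $s'$ in the two possible ways gives $D^2_1$ and $M^1_1$, and attaching a triangle along $f$ gives $C_{2,2}$. Regard $\F(C)$ as the face of $\F(\Sigma)$ whose triangulations contain $e$. In all three cases $e$ is flippable in $U_n$ and $m_{U_n}(e,r_{n\pm1})=1$. So the triangulations of $\Sigma$ containing $r_n$ and $r_{n+1}$ form a pentagon $\Pi_n$.

The pentagon $\Pi_n$ meets $\F(C)$ in the edge from $U_n$ to $U_{n+1}$. It meets $\Pi_{n-1}$ in the edge that flips $e$ at $U_n$, and it is disjoint from $\Pi_{n'}$ when $|n-n'|\ge2$. Hence the three graphs
$$Y(\Sigma)=\F(C)\cup\bigcup_{n}\Pi_n\subset\F(\Sigma)$$
are isomorphic, by isomorphisms extending the identity of $\F(C)$.

\begin{claim}
$Y(D^2_1)=\F(D^2_1)$.
\end{claim}

By connectivity, it suffices to check that $Y=Y(D^2_1)$ contains the star of each of its vertices. The vertices $U_n$ have valence four in $Y$, and at the other vertices of $\F(C)$ the arc $e$ is not flippable. Flipping $e$ in $U_n$ produces a loop $\ell_n$ that encloses $r_n$ in a folded triangle. So the resulting vertex has valence three, and its edges lie in $\Pi_{n-1}\cup\Pi_n$. The remaining vertex of $\Pi_n$ is $\{r_n,\ell_n,r_{n+1},\ell_{n+1}\}$, which has valence two. This proves the claim.

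We obtain injective simplicial maps $\iota_\Sigma:\F(D^2_1)\to\F(\Sigma)$. For $\Sigma=D^2_1$ this is the identity. For the other two surfaces it is not induced by an embedding, since $d(\Sigma)=d(D^2_1)$ and the surfaces are not homeomorphic.

Finally, let $\phi:\F(D^2_1)\to\F(S')$ be locally injective. By Theorem \ref{polygon}, $\phi|_{\F(C)}$ is induced by an embedding $h$. By Lemma \ref{transport}, the arc $e'=\phi_{U_0}(e)$ shares exactly one triangle with each of $h(r_{-1})$ and $h(r_1)$. So the set of boundary segments of $C$ that $h$ sends to $e'$ is either $\{f\}$ or $\{s,s'\}$. Thus $h$ extends to an embedding of one of the three surfaces $\Sigma$, taking $e$ to $e'$. The composition of $\iota_\Sigma$ with the induced map agrees with $\phi$ on the star of $U_0$, and so equals $\phi$ by Theorem \ref{unique}. This finishes the proof of Theorem \ref{sharp}. \qed

\section{Proof of Theorem \ref{tree}}

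Let $S'$ be as in the theorem, so that $t(S')=4g-2\ge6$. In an orientable surface, a folded triangle contains a marked point with just one arc end. So every triangulation of $S'$ is regular, and all of its arcs are flippable.

\subsection{Combing}
Give the complement of the marked point a complete hyperbolic metric of finite area, and represent arcs by geodesics. The geodesic rays running out of the cusp are parametrized by a circle $H$. Each arc has two \emph{ends}, which are distinct points of $H$, and an arc is determined by either end.

The ends of the arcs of a triangulation $u$ cut $H$ into open intervals, which we identify with the \emph{corners} of the triangles of $u$. An arc with an end in a corner $I$ crosses the side opposite $I$, and so does not belong to $u$. Flipping this side creates an arc with an end $y\in I$, and the two components of $I\setminus\{y\}$ are corners of the new triangulation.

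A \emph{flag} is a pair $(u,x)$, where $x$ is an end of an arc of $u$. It has two \emph{children}, one for each of the two corners $I$ adjacent to $x$: flip the side opposite $I$, and select the new end $y\in I$. The corners adjacent to $y$ lie in $I$. Hence, along any line of descent that begins with the corner $I$, every arc created has an end in $I$.

\begin{proposition}\label{distinct}
The vertices of the rooted binary tree formed by a flag and its descendants have pairwise distinct triangulations.
\end{proposition}

\begin{proof}
The triangulation of a proper descendant of $(u,x)$ contains an arc with an end in a corner of $u$, and so differs from $u$. Suppose, then, that two vertices of the tree have the same triangulation $v$, and that neither descends from the other. Let $(u,x)$ be their last common ancestor, let $c\in u$ be the arc with end $x$, and let $I$ and $J$ be the corners of $u$ adjacent to $x$.

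Call an arc of $v$ \emph{old} if it belongs to $u$, and \emph{new} otherwise. There is at least one new arc. Each new arc is created along both lines of descent, so it has one end in $I$ and the other in $J$. No old arc has an end in $I\cup J$.

\begin{claim}
At most two triangles of $v$ have a new side.
\end{claim}

Give a corner of $v$ weight $1$ if it has one endpoint in $I$ and one in $J$. Give it weight $\frac12$ if exactly one of its endpoints is in $I\cup J$, and weight $0$ otherwise. Going around $H$, the ends of the arcs of $v$ appear in the following order: a non-empty block in $I$, possibly the point $x$, a non-empty block in $J$, and a possibly empty block of ends of old arcs. Each of the two passages between the $I$-block and the $J$-block contributes either one corner of weight $1$ or two of weight $\frac12$. So the total weight is $2$.

A triangle with both old and new sides has two corners of weight $\frac12$. A triangle with three new sides has a corner of weight $1$: otherwise each of its corners would have both endpoints in $I$ or both in $J$, and these two possibilities would alternate around the triangle, which is impossible. So each triangle with a new side has weight at least $1$, and the claim follows.

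The triangles of $v$ with no new side are also triangles of $u$. Hence at most two triangles of $u$ have a side that is not in $v$. Let $\Delta_I$ and $\Delta_J$ be the two triangles of $u$ on $c$, and let $e$ and $f$ be their sides opposite $I$ and $J$. A new arc crosses both $e$ and $f$, so neither belongs to $v$. It follows that $e$ and $f$ are both common sides of $\Delta_I$ and $\Delta_J$.

If $e\ne f$, then $\Delta_I$ and $\Delta_J$ share all three sides, so $t(S')=2$. If $e=f$, then two sides of the quadrilateral with diagonal $c$ are glued together, and they meet at the end of $c$ other than $x$. Since $S'$ is orientable, this vertex is then a marked point with only two arc ends. Both conclusions are false, because $t(S')\ge6$ and the only marked point has $3t(S')$ arc ends.
\end{proof}

\subsection{From the binary tree to the trivalent tree}
Every flag $(u,x)$ is a child of another. Indeed, flipping the arc with end $x$ merges the two corners adjacent to $x$ into one corner, and we may select either endpoint of this corner. So there is a sequence of flags $F_0,F_1,F_2,\dots$ in which $F_i$ is a child of $F_{i+1}$.

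By Proposition \ref{distinct}, the binary trees rooted at these flags give an increasing sequence of subtrees of $\F(S')$. In their union, every vertex has two children and one parent. The union is therefore a trivalent tree, and Theorem \ref{tree} is proved. \qed

\end{document}
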